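\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sh}{\operatorname{sh}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\V}{\mathcal{V}}

\title{\bf Explicit formulas and log-concavity for two-face hypermaps of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
The genus distribution of one-face hypermaps with a given edge-type is explicitly known and is log-concave.
Bai and Chen extended both facts to two faces of lengths $p$ and $n-p$, assuming that every hyperedge is longer than $p$.
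In this paper, we give the generating polynomial for every $p$ and every edge-type $\beta$.
Our main result is that the genus distribution of connected two-face hypermaps is strictly log-concave, with no condition on $p$ or on the sizes of the parts of $\beta$, as soon as $n-\ell(\beta)$ exceeds an absolute constant.
We also show that log-concavity fails if disconnected hypermaps are included, already when both types are $[k^2]$.

\vskip 10pt
\noindent{\bf Keywords:} Hypermap, Permutation product, Genus distribution, Group character, Log-concavity

\noindent{\small Mathematics Subject Classifications 2020: 05E10, 05A15, 05A20, 20B30}

\section{Introduction}

A map is a connected graph drawn on a closed orientable surface so that all faces are discs.
In a hypermap, an edge may have any number of ends.
Hypermaps are equivalent to bicolored maps and to dessins d'enfants~\cite{LZ}, and counting them is a problem about products of permutations.

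Let $\mathfrak S_n$ be the symmetric group on $[n]=\{1,\dots,n\}$, and let $\kappa(\pi)$ be the number of cycles of $\pi$.
For a partition $\beta=(\beta_1,\dots,\beta_d)\vdash n$ with $d=\ell(\beta)$ parts, $\mathcal C_\beta$ denotes the class of permutations of cycle-type $\beta$.
A pair $(\alpha,\omega)$ of permutations encodes a possibly disconnected hypermap.
Its faces, hyperedges and vertices are the cycles of $\alpha$, $\omega$ and $\alpha\omega$, and its face-type and edge-type are the cycle-types of $\alpha$ and $\omega$.
It is connected when $\alpha$ and $\omega$ generate a transitive group, and then its genus $g$ is given by
\[
\kappa(\alpha)+\kappa(\omega)+\kappa(\alpha\omega)-n=2-2g .
\]

The one-face case is well understood through the work of Harer and Zagier~\cite{HZ}, Jackson~\cite{Jac}, Zagier~\cite{Zag}, and Goupil and Schaeffer~\cite{GSch}.
For a fixed $n$-cycle $\alpha$, Stanley~\cite{Sta} computed
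\[
U_\beta(x)=\frac1{|\mathcal C_\beta|}\sum_{\omega\in\mathcal C_\beta}x^{\kappa(\alpha\omega)}
\]
and proved that all its zeros are imaginary, so that the genus distribution is log-concave.
Log-concavity of genus distributions has been studied since Gross, Robbins and Tucker~\cite{GRT} conjectured it for all graphs.
Their conjecture was disproved by Mohar~\cite{Moh}.

Much less is known for two faces.
Fix $\alpha$ of cycle-type $[p,n-p]$, put $m=n-d$, and let
\[
P_{p,\beta}(x)=\frac1{|\mathcal C_\beta|}\sum_{\substack{\omega\in\mathcal C_\beta\\ (\alpha,\omega)\text{ connected}}}x^{\kappa(\alpha\omega)}
=\sum_{0\le g\le (m-1)/2}\xi_g\,x^{m-2g}.
\]
Formulas for ordinary maps, where all $\beta_i=2$, can be found in Goulden and Slofstra~\cite{GSlo}.
Bai and Chen~\cite{BC1} found $P_{2,\beta}$ for $\min(\beta)\ge3$, and later~\cite{BC2} found $P_{p,\beta}$ for $\min(\beta)>p$.
In both papers they showed that the zeros are imaginary and deduced log-concavity.
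Their hypothesis excludes ordinary maps when $p\ge2$, and it allows only $\beta=(n)$ when the two faces have equal length.

We treat all $p$ and all $\beta$.
Theorem~\ref{thm:formula} writes $P_{p,\beta}$ as a sum over subsets of the hyperedges, and the formulas of Bai and Chen are the term of the empty set.
Every term has only imaginary zeros, but the sum need not, so log-concavity requires a different argument.
Our main result, Theorem~\ref{thm:main}, states that there is an absolute constant $m_0$ such that
\[
\xi_g^2>\xi_{g-1}\xi_{g+1}\qquad\text{for all $p$, all $\beta$ with $m\ge m_0$, and all $1\le g\le (m-3)/2$.}
\]
In other words, every two-face genus distribution with sufficiently many terms is log-concave over its whole range.
The proof uses compactness and gives no value for $m_0$.
We expect log-concavity for $m<m_0$ as well, but we have not proved it.
Connectedness cannot be dropped.
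By Theorem~\ref{thm:counter}, the polynomial of~\cite{BC1}, which also counts disconnected hypermaps, is not log-concave for general two-face types.

The rest of the paper has three parts.
Section~\ref{sec2} collects the tools.
In Section~\ref{sec3}, we compute $P_{p,\beta}$ and compare it with $U_\beta$.
Section~\ref{sec4} contains the results on zeros and log-concavity.

\section{Preliminaries}\label{sec2}

We write $\chi^\lambda$ for the irreducible characters of $\mathfrak S_n$, and $c(u)$ for the content of a cell $u$.
The first lemma is the usual consequence of the hook-content formula (see~\cite{EC2,Sta}).

\begin{lemma}\label{lem:char}
For $\alpha\in\mathfrak S_n$,
\[
\frac{n!}{|\mathcal C_\beta|}\sum_{\omega\in\mathcal C_\beta}x^{\kappa(\alpha\omega)}=\sum_{\lambda\vdash n}\chi^\lambda(\alpha)\chi^\lambda(\beta)\prod_{u\in\lambda}(x+c(u)).
\]
\end{lemma}

Let
\[
\sh(c)=e^{ct/2}-e^{-ct/2},\qquad \br c=\frac{\sh(c)}{\sh(1)},\qquad C_k(x)=\binom{x+(k-1)/2}{k}.
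\]
The variable $t$ acts on polynomials as $d/dx$.
Thus, for an integer $c\ge0$, the operator $\br c$ is a sum of $c$ shifts placed symmetrically about $0$, and $\sh(1)C_k=C_{k-1}$.
Let $\mathcal S_k$ consist of $0$ and the polynomials $C_kf$ such that every zero of $f$ has real part $0$.
The next lemma is the argument used for the zeros in~\cite{Sta,BC2}.

\begin{lemma}\label{lem:zeros}
If $|\zeta|=1$, then $e^{t/2}-\zeta e^{-t/2}$ maps $\mathcal S_k$ into $\mathcal S_{\max(k-1,0)}$.
Up to constants, $\sh(c)$ is a product of $c$ such operators and $\br c$ is a product of $c-1$ of them.
\end{lemma}

\begin{proof}
For $k\ge1$, the image of $C_kf$ is $C_{k-1}/k$ times
$(x+\frac k2)f(x+\frac12)-\zeta(x-\frac k2)f(x-\frac12)$.
The two terms have different moduli when $\operatorname{Re}x\ne0$.
The same holds for $k=0$ and nonconstant $f$, without the linear factors.
For the last claim, factor $e^{ct}-1$.
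\end{proof}

\begin{lemma}\label{lem:newton}
Let $f=\sum f_kz^k$ and $f^+=\sum f^+_kz^k$ be convergent products of factors $1+\lambda z$ with $\lambda\ge0$.
Then $f_k^2\ge(1+1/k)f_{k-1}f_{k+1}$.
If every interval $[-\theta,0]$ contains at least as many zeros of $f^+$ as of $f$, then $f_k/f_k^+$ is nonincreasing in $k$.
\end{lemma}

\begin{proof}
The first claim is Newton's inequality.
Applied to the product with one factor removed, it shows that $f_{k+1}/f_k$ is nondecreasing in each $\lambda$.
This gives the second claim.
\end{proof}

\begin{lemma}\label{lem:efron}
\begin{enumerate}
\item[(a)] {\rm(Normalized matching~\cite{And}.)} In a product of finite chains, the proportion of the elements of rank $K$ that lie in a given up-set is nondecreasing in $K$.
\item[(b)] {\rm(Efron~\cite{Efr}.)} For independent random variables with log-concave densities, the conditional probability of an increasing event, given their sum, is a nondecreasing function of the sum.
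\end{enumerate}
\end{lemma}

Finally, put real numbers $z_1,\dots,z_n$ in uniformly random order, and let $H_0=0,H_1,\dots,H_n$ be the partial sums.

\begin{lemma}\label{lem:kal}
\begin{enumerate}
\item[(a)] For fixed $k$, we have $\E\max_l H_l^{2k}=O\big((H_n^2+\sum z_l^2)^k\big)$.
\item[(b)] {\rm(Kallenberg~\cite{Kal}.)} Suppose that $n\to\infty$, $\sum z_l\to0$, $\sum z_l^2\to1$, $\min z_l\to0$, and the $i$-th largest $z_l$ tends to $\theta_i$ for every $i$.
Then $(H_{\lfloor ny\rfloor})_{0\le y\le1}$ converges in law, in the Skorokhod topology, to
\[
B(y)=\sigma B^0(y)+\sum_i\theta_i\big(\mathbf 1[T_i\le y]-y\big),\qquad \sigma^2=1-\sum_i\theta_i^2 .
\]
Here $B^0$ is a Brownian bridge, the $T_i$ are uniform on $[0,1]$, and all are independent.
\end{enumerate}
\end{lemma}

For (a), order the $z_l$ by independent uniform times $T_l$.
Then $\sum z_l(\mathbf 1[T_l\le y]-y)/(1-y)$ is a martingale.
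Apply the inequalities of Doob and Hoeffding on $[0,\frac12]$, and reverse time for the other half.

\section{Hypermaps of face-type $[p,n-p]$}\label{sec3}

For $S\subseteq[d]$, let $S^c=[d]\setminus S$, $\beta_S=\sum_{i\in S}\beta_i$ and $r_S=p-\beta_S$. Define
\[
F_{S,k}(x)=[y^k]\,(1+y)^x\prod_{i\in S}\big\{(1+y)^{\beta_i}-1\big\},
\]
and, when $r=r_S>0$,
\[
Q_S(x)=\sum_{j=1}^{r}F_{S,p}(x+r-j)\,F_{S^c,n-p}(x-j).
\]

\subsection{The generating polynomial}

The proof below is a finite version of the wedge-space method for double Hurwitz numbers~\cite{Oko,Joh}.
It also recovers Stanley's formula $U_\beta=F_{[d],n+1}$.

\begin{theorem}\label{thm:formula}
For every $\beta\vdash n$ and $1\le p\le n-1$,
\begin{equation}\label{eq:formula}
\binom np P_{p,\beta}(x)=\sum_{S:\ \beta_S<p}Q_S(x).
\end{equation}
To include the disconnected hypermaps, add $\sum_{S:\,\beta_S=p}U_{\beta|S}\,U_{\beta|S^c}$ to the right side, where $\beta|S$ consists of the parts indexed by $S$.
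\end{theorem}

\begin{proof}
For a given $S$ with $\beta_S=p$, the cycles of a random $\omega$ indexed by $S$ cover exactly the first face with probability $1/\binom np$.
This gives the last assertion.

It suffices to prove~\eqref{eq:formula} for integers $x=N\ge n$.
Let $\Delta_\lambda=\det(z_i^{\lambda_j+N-j})_{i,j\le N}$ and $\Delta=\Delta_\emptyset$.
The power sums $\mathsf p_\beta$ satisfy $\mathsf p_\beta\Delta=\sum_\lambda\chi^\lambda(\beta)\Delta_\lambda$.
The $\Delta_\lambda$ are orthogonal for the form $(f,h)=f(\partial)h|_{z=0}$, and
$(\Delta_\lambda,\Delta_\lambda)/(\Delta,\Delta)=\prod_{u\in\lambda}(N+c(u))$.
Hence the sum in Lemma~\ref{lem:char} is the coefficient of $\Delta$ in $\mathsf p_p(\partial)\mathsf p_{n-p}(\partial)(\mathsf p_\beta\Delta)$.

Put $V(z)=\sum_i\varepsilon_iz^{\beta_i}$ with $\varepsilon_i^2=0$, and $A_k=e^{-V}\partial^ke^V=(\partial+V')^k$.
Let $\hat A_k$ be the sum of the actions of $A_k$ on the $N$ variables.
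The polynomial above is the coefficient of $\varepsilon_1\cdots\varepsilon_d$ in $e^{\sum_j V(z_j)}\hat A_p\hat A_{n-p}\Delta$.
Since $\hat A_p\hat A_{n-p}\Delta$ is alternating, it has no term of degree below $\deg\Delta$.
The exponential can therefore be dropped when we extract the coefficient of $\Delta$.

Identify $\Delta$ with $z^{N-1}\wedge\dots\wedge z^0$, and write $A(k,l)=[z^k]Az^l$.
The coefficient of $\Delta$ in $\hat A_p\hat A_{n-p}\Delta$ is
\begin{equation}\label{eq:wedge}
\sum_{k<N}A_p(k,k)\sum_{k<N}A_{n-p}(k,k)+\sum_{k<N\le l}A_p(k,l)A_{n-p}(l,k).
\end{equation}
By Taylor's formula, the coefficient of $\prod_{i\in S}\varepsilon_i$ in $A_kz^l$ is $k!\,F_{S,k}(l)\,z^{l-k+\beta_S}$.
The same computation with one face gives $U_\beta(N)=\sum_{k<N}F_{[d],n}(k)=F_{[d],n+1}(N)$.
So the first term of~\eqref{eq:wedge} accounts exactly for the disconnected hypermaps.
In the second term, put $k=N-j$ and $l=k+r_S$.
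It contributes $p!\,(n-p)!\sum_SQ_S(N)$, and the theorem follows.
\end{proof}

If $\min(\beta)\ge p$, only $S=\emptyset$ occurs, and we obtain the formulas of~\cite{BC1,BC2}.
Two examples outside that range are
\begin{align*}
6P_{2,[1,3]}(x)&=3x^2+3x^2=6x^2,\\
70P_{4,[2^4]}(x)&=\tfrac13(8x^4+40x^2)+\tfrac43(16x^4+20x^2)=24x^4+40x^2 .
\end{align*}

Expanding the powers of $\partial+V'$ in the second term of~\eqref{eq:wedge} gives a sum over $n!/m!$ words, which we record as an expectation.

\begin{corollary}\label{cor:path}
Put $d$ up-steps $\beta_1-1,\dots,\beta_d-1$ and $m$ down-steps $-1$ in uniformly random order.
Let $H_l$ be the partial sums and $r=H_{n-p}$. Then
\[
P_{p,\beta}(x)=\frac{\beta_1\cdots\beta_d}{m!}\ \E\sum_{1\le j\le r}\ \prod_{l\text{ a down-step}}(x+H_{l-1}-j).
\]
\end{corollary}

We need one more form of the summands.
A \emph{splitting} is an integer vector $\ba$ with $0\le a_i\le\beta_i$ and $\sum a_i=p$.
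We write $b_i=\beta_i-a_i$ and $\binom\beta\ba=\prod\binom{\beta_i}{a_i}$, and note that
\begin{equation}\label{eq:r}
r_S=\sum_{i\notin S}a_i-\sum_{i\in S}b_i .
\end{equation}
For $\bK$ in the box $\prod_i\{0,\dots,\beta_i-1\}$, let $K=\sum K_i$ and $S(\bK)=\{i:K_i<a_i\}$.

\begin{proposition}\label{prop:box}
For $r=r_S>0$,
\begin{equation}\label{eq:box}
Q_S=\sum_\ba\binom\beta\ba\sum_{S(\bK)=S}\ \sum_{j=1}^r\binom{x+K-j}m
=\sum_\ba\binom\beta\ba\br r\prod_{i\in S}\br{a_i}\prod_{i\notin S}\br{b_i}\;C_m .
\end{equation}
In particular, $Q_S=\sum_{K=0}^{m-1}e_K\binom{x+K}m$ with $e_K=e_{m-1-K}\ge0$.
\end{proposition}

\begin{proof}
Put $Y=1+y$ and $Z=1-z$.
Expanding the product over $S$ shows that $F_{S,p}(x+r)F_{S^c,n-p}(x)=[z^py^{n-p}]\Phi$, where
\[
\Phi=Y^xZ^{-x-1}\prod_{i\in S}(1-Z^{\beta_i})\prod_{i\notin S}(Y^{\beta_i}-1).
\]
Since $zY+yZ=z+y=Y-Z$, we have
\[
(z+y)^{k-1}(Y^k-1)=\sum_a\binom kaz^ay^{k-a}\,\frac{Y^k-Y^aZ^{k-a}}{Y-Z}
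=\sum_a\binom kaz^ay^{k-a}\sum_{K=a}^{k-1}Y^KZ^{k-1-K}.
\]
The same holds for $1-Z^k$, with the inner sum over $0\le K<a$. Thus
\[
(z+y)^m\Phi=\sum_{0\le a_i\le\beta_i}\binom\beta\ba z^{\sum a_i}y^{\sum b_i}\sum_{S(\bK)=S}Y^{x+K}Z^{m-1-x-K}.
\]
The homogeneous part of degree $m$ of $Y^cZ^{m-1-c}=\sum_k\binom ck(z+y)^kZ^{m-1-k}$ is $\binom cm(z+y)^m$.
Comparing the parts of degree $n+m$ proves the first equality in~\eqref{eq:box}.

The $\bK$ with $S(\bK)=S$ form a box on which $K$ is symmetric about $(m+r)/2$.
This gives the second equality.
By~\eqref{eq:r}, the smallest value of $K-j$ is $\sum_{i\in S}b_i\ge0$, and the last assertion follows.
\end{proof}

A part $\beta_i=1$ contributes $0$ to~\eqref{eq:r} and a factor $1$ to the operator in~\eqref{eq:box}.
Hence we have the following reduction.

\begin{corollary}\label{cor:fixed}
Let $\beta^\circ$ be $\beta$ with its parts $1$ deleted.
Then $P_{p,\beta}$ is a nonnegative combination of the polynomials $P_{p',\beta^\circ}$.
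\end{corollary}

\subsection{Comparison with the one-face case}

From now on, a \emph{mixture} is a nonnegative combination $P$ of the polynomials $P_{p,\beta}$, $1\le p\le n-1$, where $\beta$ is fixed, $\min(\beta)\ge2$, and $P(1)=1$.
Let $h_K=h_{m-K}$ be the number of $\bK$ of sum $K$, and let $w_j=h_j/\binom mj$.
Stanley's formula reads
\[
U:=U_\beta=\sum_{K=0}^mh_K\binom{x+K}{m+1}=\prod_i\br{\beta_i}\;C_{m+1}.
\]
Let $M_N(x)=\frac12[y^N]\big(\frac{1+y}{1-y}\big)^x$ be the Harer--Zagier polynomials.
Part (a) of the next lemma is a form of the Goupil--Schaeffer expansion~\cite{GSch}, and the difference equation used for (b) is a form of Chapuy's recursion~\cite{Cha}.

\begin{lemma}\label{lem:one}
The following hold for every $\beta$.
\begin{enumerate}
\item[(a)] $U=\sum_NW_NM_N$, where $\sum_NW_N\tau^N=\tau\prod_i2^{-\beta_i}\{(\tau+1)^{\beta_i}-(\tau-1)^{\beta_i}\}$.
The $W_N$ form a probability distribution on $1\le N\le m+1$, $N\equiv m+1\pmod2$, and $\sum W_N2^{-N}\le(3/4)^m$.
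\item[(b)] For $x>0$, the function $x\{U(x+1)-U(x-1)\}/U(x)$ is nondecreasing and at most $2(m+1)$.
\item[(c)] $1=w_0\ge w_1\ge\dots\ge w_{\lfloor m/2\rfloor}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Substitute $q=\frac{1+y}{1-y}$ in $U=\operatorname{Res}_{q=1}q^x(q-1)^{-n-2}\prod_i(q^{\beta_i}-1)\,dq$.
For the bound, take $\tau=\frac12$ and use $(3/4)^k+(1/4)^k\le(3/4)^{k-1}$.

(b) The generating function gives
\[
x\{M_N(x+1)-M_N(x-1)\}=2NM_N,\qquad (N+1)M_{N+1}=2xM_N+(N-1)M_{N-1}.
\]
By the recurrence and induction, $xM_{N+1}/M_N$ is nondecreasing and $M_{N+1}/(xM_N)$ is nonincreasing.
So $M_{N+2}/M_N$ is nondecreasing.
The function in (b) is the mean of $2N$ under the weights $W_NM_N(x)$, and the claim follows.

(c) Let $h^{(i)}$ be the sequence $h$ for $\beta$ without its $i$-th part.
It is symmetric and unimodal about $(m-\beta_i+1)/2$. We have
\[
(j+1)h_{j+1}-(m-j)h_j=\sum_i\sum_{k=0}^{\beta_i-2}(2k+2-\beta_i)\,h^{(i)}_{j-k}.
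\]
Pairing $k$ with $\beta_i-2-k$ shows that this is at most $0$ when $2j\le m-1$.
\end{proof}

\begin{proposition}\label{prop:phi}
Every mixture has the form $P=\sum_K\phi_Kh_K\binom{x+K}{m+1}$, where $\phi$ is nondecreasing, $\phi_{m-K}=-\phi_K$, $\phi_m=1$, and
\begin{equation}\label{eq:phi}
(1-\phi_{m-j})h_j\le2h_{j-1}\quad(1\le j\le m/2),\qquad (1-\phi_{m-j})w_j\le 4j/m\quad(0\le j\le m).
\end{equation}
\end{proposition}

\begin{proof}
These properties are preserved by convex combinations, so consider one splitting $\ba$.
We may assume $a_ib_i>0$ for some $i$, since otherwise $r_{S(\bK)}$ is always $0$.
The sum over $j$ in~\eqref{eq:box} is $\binom{x+K}{m+1}-\binom{x+K-r}{m+1}$, and by symmetry $K-r$ may be replaced with $m-K$.
Hence we may take $\phi_K=\pi_K-\pi_{m-K}$, where $\pi_K$ is the proportion of the $\bK$ of sum $K$ with $r_{S(\bK)}>0$.
These $\bK$ form an up-set, so $\pi$ is nondecreasing by Lemma~\ref{lem:efron}(a).
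Also $\pi_m=1$ and $\pi_0=0$.

Let $N_S(K)$ count the $\bK$ of sum $K$ with $S(\bK)=S$.
It is symmetric and unimodal about $(m+r_S)/2$.
For $j\le m/2$, the difference $N_S(m-j)-N_S(j)$ thus has, weakly, the sign of $r_S$. Therefore
\[
\phi_{m-j}h_j=\sum_{r_S>0}\{N_S(m-j)-N_S(j)\}\ge\sum_{S\not\ni i}\{N_S(m-j)-N_S(j)\}\ge h_j-2h_{j-1}.
\]
In the last step, we used that at most $h_{j-1}$ vectors of sum $m-j$ have $K_i<\beta_i-1$, and at most $h_{j-1}$ vectors of sum $j$ have $K_i>0$.
The second inequality in~\eqref{eq:phi} follows from the first and from $w_j\le1$.
\end{proof}

The next identity is modelled on Tanaka's formula for the positive part of a martingale.

\begin{lemma}\label{lem:tanaka}
Let $a_i,b_i\ge0$ be real, let $\beta_i=a_i+b_i$, and define $r_S$ by~\eqref{eq:r}. Then
\[
\sum_{S:\,r_S>0}\sh(r_S)\prod_{i\in S}\sh(a_i)\prod_{i\notin S}\sh(b_i)
\]
is a sum of products $\sh(c')\sh(c'')\prod_{i\ne k}\sh(c_i)$ with $c',c''\ge0$, $c'+c''\le\beta_k$ and $0\le c_i\le\beta_i$.
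If the $a_i$ and $b_i$ are integers, so are $c'$, $c''$ and the $c_i$.
\end{lemma}

\begin{proof}
Let $Z_k$ be the sum formed with the first $k$ indices, so that $Z_0=0$.
Write $a=a_k$, $b=b_k$ and $r_+=\max(r,0)$.
In $Z_k-\sh(\beta_k)Z_{k-1}$, a set $S\subseteq[k-1]$ with $r_S=r$ contributes its product over $i<k$ times
\[
\sh((r+a)_+)\sh(b)+\sh((r-b)_+)\sh(a)-\sh(r_+)\sh(a+b).
\]
Without the positive parts this expression vanishes identically.
It therefore equals $\sh(b-r)\sh(a)$ for $0\le r<b$, equals $\sh(r+a)\sh(b)$ for $-a<r<0$, and is $0$ otherwise.
Induction on $k$ completes the proof.
\end{proof}

We now show that the ratio of the two-face and one-face polynomials varies slowly.

\begin{proposition}\label{prop:R}
Let $P$ be a mixture and $R=P/U$.
\begin{enumerate}
\item[(a)] For integers $1\le x_1\le x_2$, we have $x_1/x_2\le R(x_2)/R(x_1)\le1$.
\item[(b)] For real $3\le x\le m/2$, we have $|R(x)-1|\le12x/m$.
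\end{enumerate}
\end{proposition}

\begin{proof}
(a) At a positive integer $x$, $R(x)$ is the mean of $\phi_K$ under the nonnegative weights $h_K\binom{x+K}{m+1}$.
The ratio of the weight at $x$ to the weight at $x+1$ is $(x+K-m)/(x+K+1)$, which increases with $K$.
Hence $R(x)\ge R(x+1)$.

For the lower bound, Proposition~\ref{prop:box} and Lemma~\ref{lem:tanaka} write $P$ as a positive combination of terms
$T=\br{c'}\br{c''}\prod_{i\ne k}\br{c_i}\,C_m$.
We compare $T$ with
\[
T^+=U(x+1)-U(x-1)=\br2\prod_i\br{\beta_i}\;C_m .
\]
All shifts in these operators lie in $\mathbb Z+\frac{m-1}2$.
Put $z=\sh(1)^2$, and let $\epsilon$ be $0$ for odd $m$ and $1$ for even $m$.
The two operators can then be written as $\br2^\epsilon f(z)$ and $\br2^\epsilon f^+(z)$, with polynomials $f$ and $f^+$.

We have $\br c^2=\prod_{j=1}^{c-1}(z+4\sin^2(\pi j/c))$.
The number of its zeros in $[-4\sin^2\pi\theta,0]$ is $2\lfloor c\theta\rfloor$ for $\theta<\frac12$, and $c-1$ for $\theta=\frac12$.
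Both counts are nondecreasing and superadditive in $c$.
By Lemma~\ref{lem:newton}, $f_k/f_k^+$ is nonincreasing.

With $D_j=\br2^\epsilon C_j$ for $j\equiv m\pmod 2$, we have $T=\sum f_kD_{m-2k}$, $T^+=\sum f_k^+D_{m-2k}$, and
\[
D_{j+2}(x)=D_j(x)\,\frac{x^2-\lceil j/2\rceil^2}{(j+1)(j+2)} .
\]
So the $D_j$ are nonnegative at positive integers, and for $x_1\le x_2$ the ratio $D_j(x_1)/D_j(x_2)$ is nonincreasing in $j$ where it is defined.
It follows that $T/T^+$, and hence $P/T^+$, is nondecreasing on the positive integers.
By Lemma~\ref{lem:one}(b), so is $xR=(P/T^+)(xT^+/U)$.

(b) Put $J=\lfloor x\rfloor$, $t_j=h_j\binom{x+m-j}{m+1}$ and $\Sigma=t_0+\dots+t_J$.
Then $U-P=\sum_j(1-\phi_{m-j})t_j$.
For $j\le J$ we have $t_j\ge0$, and~\eqref{eq:phi} gives $(1-\phi_{m-j})t_j\le(2x/m)t_{j-1}$.
For the other terms we use
\begin{equation}\label{eq:fj}
\binom mj\binom{x+m-j}{m+1}=\frac{(-1)^jx}{m+1}\,\psi_j(x),\qquad
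\psi_j(x)=\prod_{i=1}^{m-j}\Big(1+\frac xi\Big)\prod_{i=1}^j\Big(1-\frac xi\Big).
\end{equation}
It gives $|t_j|\le t_0w_j|\binom{x-1}j|$.
Now $|\binom{x-1}{J+1}|\le\frac1{J+1}$, and passing from $j-1$ to $j>J$ multiplies $|\binom{x-1}{j-1}|$ by $\frac{j-x}j\le\frac{j-3}j$. Hence
\[
\Big|\binom{x-1}j\Big|\le\frac{J(J-1)}{j(j-1)(j-2)}\qquad(j>J).
\]
Summing, we get $\sum_{j>J}|t_j|\le t_0/2$ and, by~\eqref{eq:phi}, $\sum_{j>J}(1-\phi_{m-j})|t_j|\le4xt_0/m$.
Thus $U\ge\Sigma/2$ and $|U-P|\le6x\Sigma/m$.
\end{proof}

\section{Zeros and log-concavity}\label{sec4}

Call a nonzero polynomial of degree $k$ \emph{admissible} if all its zeros have real part $0$ and it equals $\sum_{K=0}^{k-1}e_K\binom{x+K}k$ with $e_K=e_{k-1-K}\ge0$.
Such a polynomial has nonnegative coefficients, and only powers of the parity of $k$ occur in it.

\begin{proposition}\label{prop:adm}
The polynomial $U$ is admissible of degree $m+1$, and every nonzero $Q_S$ is admissible of degree $m$.
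\end{proposition}

\begin{proof}
By Lemma~\ref{lem:zeros}, $U\in\mathcal S_1$.
Centering the shifts in the definition of $Q_S$ gives $Q_S=\br r(\Phi_1\Phi_2)$, where
\[
\Phi_1=\prod_{i\in S}\sh(\beta_i)\,C_p\in\mathcal S_r,\qquad \Phi_2=\prod_{i\notin S}\sh(\beta_i)\,C_{n-p}\in\mathcal S_0 .
\]
Hence $Q_S\in\mathcal S_1$. The rest is Proposition~\ref{prop:box}.
\end{proof}

In the next three subsections, we consider a sequence of mixtures $P=\sum u_vx^v$ with $m\to\infty$, together with indices $v\equiv m\pmod2$, $3\le v\le m-2$.
We put $L=\log m$.
In each of three ranges of $v$, we show that some term of the sequence satisfies
\begin{equation}\label{eq:goal}
u_v^2>u_{v-2}u_{v+2}.
\end{equation}
We may therefore pass to subsequences freely.

\subsection{Bounded genus}

Here we place the ratios of consecutive coefficients in disjoint intervals that do not depend on $p$.
This is in the spirit of the ratio comparisons of~\cite{GMTW}.

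\begin{proposition}\label{prop:low}
If $m-v$ is constant, then~\eqref{eq:goal} holds for some term.
\end{proposition}

\begin{proof}
Let $\V=\sum\beta_i(\beta_i-1)\ge n$ be the sum of the squares of the steps in Corollary~\ref{cor:path}.
Assume that $(\beta_i-1)/\sqrt\V\to\theta_i$ for each $i$, and let $B$ be as in Lemma~\ref{lem:kal}.
Put $Y=\int_0^1B(y)\,dy$ and $\nu_k=\E|Y|^k/k!$.
As a sum of independent centered uniform and Gaussian variables, $Y$ has a symmetric log-concave density with sub-Gaussian tails.

The ratios $\nu_{k+1}/\nu_k$ strictly decrease (compare~\cite{KPB}).
Indeed, subtract from the density of $|Y|$ the function $Ae^{-by}$ with the same moments of orders $k$ and $k+1$.
The difference is nonzero, and it is positive exactly on a bounded interval with endpoints $y_1,y_2$.
Integrating against $y^k(y-y_1)(y-y_2)$ gives $\nu_k\nu_{k+2}<\nu_{k+1}^2$.

We claim that for each fixed $g\ge0$ and any choice of $p$ along the sequence, the coefficients of $P_{p,\beta}$ satisfy
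\begin{equation}\label{eq:sandwich}
\frac{\nu_{2g+3}}{\nu_{2g+1}}-o(1)\le\frac{\xi_{g+1}}{m^2\V\,\xi_g}\le\frac{\nu_{2g+2}}{\nu_{2g}}+o(1).
\end{equation}
As $p$ is arbitrary, these bounds are uniform in $p$, so they pass to mixtures.
Since $\nu_{2g+2}/\nu_{2g}<\nu_{2g+1}/\nu_{2g-1}$, they imply the proposition.
To prove the claim, we may assume $p\le n/2$ and $p/n\to\lambda$.

\emph{Step 1: moment bounds.}
Let $\E^*$ refer to the law in which a word has probability proportional to $r_+$ and $j$ is uniform in $\{1,\dots,r\}$.
Let $I$ be the set of the last $p$ steps, and let $z_l$ denote the step sizes.
We use an exchangeable pair, as in Stein's method~\cite{Ste}.
Exchanging $l\in I$ with $l'\notin I$ lowers $r$ by $\delta=z_{l'}-z_l$, and the sum of $\delta$ over all such pairs is $nr$.
Pairing each exchange with its inverse gives, for $k\ge2$,
\[
n\,\E r_+^{k+1}=\E\sum_{\delta>0}\delta\,\{r_+^k-(r-\delta)_+^k\}\le kp\sum_i\beta_i^2\ \E r_+^{k-1}.
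\]
Thus $\E^*r^{2k}=O((p\V/n)^k)$.
Given $I$, both parts of the word are in uniformly random order, so Lemma~\ref{lem:kal}(a) gives $\E^*\max H_l^{2k}=O(\V^k)$.

Let $\bar H$ be the average of $H_{l-1}$ over the down-steps.
For $m$ numbers of modulus at most $A$, the elementary symmetric function of degree $2g$ differs from $(\text{their sum})^{2g}/(2g)!$ by $O(m^{2g-1}A^{2g})$.
Corollary~\ref{cor:path} therefore yields
\begin{equation}\label{eq:area}
\frac{\xi_g}{(m^2\V)^g\,\xi_0}=\frac1{(2g)!}\,\E^*\Big(\frac{\bar H-j}{\sqrt\V}\Big)^{2g}+O(1/m).
\end{equation}
Note that the positions of the down-steps become equidistributed.
So when the rescaled path converges to $B$, the variable $\bar H/\sqrt\V$ converges jointly to $Y$.

\emph{Step 2: $\lambda=0$.}
By Step 1, $r/\sqrt\V\to0$ in probability.
Exchanging an up-step in $I$ with a down-step outside $I$ increases $r$.
Hence a given up-step lies in $I$ with probability at most $p/(m-p)$ under the biased law, and $\E^*\sum_{l\in I}z_l^2=o(\V)$.
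Given $I$, Lemma~\ref{lem:kal}(b) then applies to the first $n-p$ steps, with the same limit $B$.
The last $p$ steps have a negligible effect on $\bar H$.
So~\eqref{eq:area} tends to $\nu_{2g}$, and~\eqref{eq:sandwich} holds.

\emph{Step 3: $\lambda>0$.}
Put $\rho=B(1-\lambda)$, which has mean $0$ and positive variance.
By Lemma~\ref{lem:kal}, applied under the unbiased law, \eqref{eq:area} tends to $\Gamma_g/\Gamma_0$, where
\[
\Gamma_g=\frac1{(2g)!}\,\E\int_0^{\rho_+}(Y-y)^{2g}\,dy .
\]
It remains to show that $\nu_{2g+3}/\nu_{2g+1}\le\Gamma_{g+1}/\Gamma_g\le\nu_{2g+2}/\nu_{2g}$.
Truncate the series for $B$, and replace the Brownian part by many equal small jumps.
This approximates $(\rho,Y)$ in law and in all moments.
So we may assume that $\sigma=0$ and that there are finitely many $\theta_i$.

Now $\eta_i=\theta_i(1-T_i)$ is uniform on $[0,\theta_i]$, and $Y=\sum(\eta_i-\theta_i/2)$.
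Put $a_i=\lambda\theta_i$, $b_i=(1-\lambda)\theta_i$ and $S=\{i:\eta_i<a_i\}$.
Then $\rho=r_S$ as in~\eqref{eq:r}.
Given $S$, the variable $Y-\rho/2$ is a sum of independent centered uniform variables, of widths $a_i$ for $i\in S$ and $b_i$ for $i\notin S$.
Hence $\sum\Gamma_gt^{2g}$ is the sum in Lemma~\ref{lem:tanaka} divided by $t\prod(\theta_it)$.
On the other hand, $\sum\nu_{2g}t^{2g}=\prod\sh(\theta_i)/(\theta_it)$.
As a function of $t^2$, $\sh(c)/(ct)$ has $\lfloor c\theta\rfloor$ zeros in $[-4\pi^2\theta^2,0]$.
Applying Lemma~\ref{lem:newton} to each product in Lemma~\ref{lem:tanaka} gives the upper bound.

For the lower bound, observe that given $S$, the variables $Y-\rho$ and $-Y$ have the same law. Thus
\[
(2g+1)!\,\Gamma_g=2\,\E\big[\mathbf 1[\rho>0]\,Y^{2g+1}\big]=\E\big[\phi(|Y|)\,|Y|^{2g+1}\big],
\]
where $\phi(y)=\Pr(\rho>0\mid Y=y)-\Pr(\rho>0\mid Y=-y)$.
By Lemma~\ref{lem:efron}(b), $\phi$ is nonnegative and nondecreasing for $y\ge0$.
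It is therefore positively correlated with $Y^2$ under the law of $|Y|$ biased by $|Y|^{2g+1}$.
This is the lower bound.
\end{proof}

We remark that the zeros alone cannot give this result.
For $\beta=[2^m]$ and $p=m$, the process $B$ is a Brownian bridge, and $\rho$ and $Y-\rho/2$ are independent Gaussians of variances $\frac14$ and $\frac1{48}$.
Then $\Gamma_1/\Gamma_0=\frac1{32}$ and $\Gamma_2/\Gamma_0=\frac{49}{92160}$.
So Newton's inequality $\xi_1^2\ge2\xi_0\xi_2$ fails for large $m$.

\subsection{Few vertices}

\begin{proposition}\label{prop:top}
If $v=O(L)$, then~\eqref{eq:goal} holds for some term.
\end{proposition}

\begin{proof}
We compare $P$ with the mixture $P^*=P_{1,\beta}=\sum u^*_vx^v$.
It is a multiple of $Q_\emptyset$, so its zeros are imaginary.
By~\eqref{eq:box}, it is also a convex combination of one-face polynomials of degree $m$, obtained by lowering one part of $\beta$ by $1$.
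By Lemma~\ref{lem:one}(a), $P^*=\sum_{N\le m}W^*_NM_N$, where the $N<m/4$ have exponentially small total weight.

For $k\ge1$ and $N\equiv k+1\pmod2$, differentiating $(\operatorname{artanh}y)^{k+1}$ gives
\[
[x^{k+1}]M_N=\frac1{N\,k!}\sum_{i<N}[y^i](2\operatorname{artanh}y)^k .
\]
The last sum is at most $(\log N+2)^k$, and it is at least $\log^k(N/k)$ if $N\ge k$.
Let $1\le k=O(L)$ with $k+1\equiv m\pmod 2$, and put $x=k/L=O(1)$. Then
\begin{equation}\label{eq:ustar}
u^*_{k+1}\ge\frac{(L-\log4k)^k}{2m\,k!}\ge\frac{L^k}{2m\,k!}\,(4k)^{-2x}.
\end{equation}

Let $\phi$ and $\phi^*$ be given by Proposition~\ref{prop:phi} for $P$ and $P^*$, and let $J=\lceil m/2\rceil-1$.
By~\eqref{eq:fj},
\[
P(z)-P^*(z)=\frac z{m+1}\{G(z)-(-1)^mG(-z)\},\qquad G=\sum_{j\le J}(-1)^j(\phi_{m-j}-\phi^*_{m-j})w_j\psi_j .
\]
We claim that the partial sums $\Sigma_j=\sum_{i\le j}(-1)^i(\phi_{m-i}-\phi^*_{m-i})w_i$ are $O(\eta)$, where $\eta=\sqrt{j/m}$.
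It suffices to bound $\sum_{i\le j}(-1)^i(1-\phi_{m-i})w_i$, since the same argument applies to $\phi^*$.
The factors $1-\phi_{m-i}$ and $w_i$ are monotone and lie in $[0,1]$.
On the initial interval where $w_i\ge\eta$, the first factor is at most $4\eta$ by~\eqref{eq:phi}.
On the remaining interval, the second factor is below $\eta$.
So the product has size and total variation $O(\eta)$ on both intervals, which proves the claim.

Summation by parts gives $G=\sum_{j<J}\Sigma_j(\psi_j-\psi_{j+1})+\Sigma_J\psi_J$.
For $|z|=x$ we have $\psi_J(z)=1+O(x)$. Moreover,
\[
\psi_j-\psi_{j+1}=\Big(\frac z{m-j}+\frac z{j+1}\Big)\prod_{i\le j}\Big(1-\frac{z^2}{i^2}\Big)\prod_{j<i<m-j}\Big(1+\frac zi\Big)
=O\Big(\frac x{j+1}\Big(\frac m{j+1}\Big)^x\Big).
\]
Hence $G(z)-G(0)=O(x\max(1,m^{x-1/4}))$ on that circle.
Since $m^x=e^k$, Cauchy's estimate, Stirling's formula and~\eqref{eq:ustar} give
\[
\frac{u_{k+1}}{u^*_{k+1}}-1=O\Big(x\sqrt k\,(4k)^{2x}\max(e^{-k},m^{-1/4})\Big)=O\Big(\frac1{kL}\Big).
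\]
Newton's inequality gives $(u^*_v)^2\ge(1+2/v)u^*_{v-2}u^*_{v+2}$.
So~\eqref{eq:goal} follows for $v\ge4$.

It remains to treat $v=3$, where $m$ is odd. By~\eqref{eq:fj},
\[
u_1=\frac2{m+1}\sum_{j\le J}(-1)^j\phi_{m-j}w_j\le\frac2{m+1},
\]
because the terms alternate and decrease.
Put $\Omega=\sum W^*_N/N\ge1/m$.
The estimates above give $u_3\sim\Omega L^2/2$ and $u_5\sim\Omega L^4/24$.
Therefore $u_3^2\ge(3-o(1))u_1u_5$.
\end{proof}

\subsection{The intermediate range}

Here we prove a local limit theorem precise enough to control second differences, a method that goes back to~\cite{Ben,OR}.
For a polynomial $F$ with nonnegative coefficients and $x>0$, let $X$ take the value $k$ with probability $x^k[y^k]F(y)/F(x)$.
Denote its mean and variance by $\mu_F(x)$ and $s_F^2(x)=d\mu_F/d\log x$.
If $F$ is admissible, then $X$ is a constant plus twice a sum of independent Bernoulli variables. Consequently,
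\begin{equation}\label{eq:pb}
s_F^2\le2\min(\mu_F,\deg F-\mu_F),\qquad\Big|\frac{d\log s_F^2}{d\log x}\Big|\le2,\qquad|\E e^{i\theta X}|\le e^{-s_F^2\sin^2\theta/2}.
\end{equation}

An admissible $F$ of degree at least $m$ satisfies $F(x+1)\ge(1+m/x)F(x)$ at positive integers, as one checks on each binomial coefficient. Hence
\begin{equation}\label{eq:mulow}
\mu_F(x+1)\ge x\log(1+m/x)\qquad(x=1,2,\dots).
\end{equation}
Write $\mu=\mu_U$, $s=s_U$, $\gamma=m+1-\mu$ and $\Theta=\min(\mu,\gamma)$.
For $x\ge1$, Lemma~\ref{lem:one}(b) gives $U(x+1)\le(1+2(m+1)/x)U(x)$.
By Taylor expansion, it also gives $\mu+x^{-2}\,\E\binom X3\le m+1$. Thus
\begin{equation}\label{eq:muup}
\mu\le(x+1)\log\Big(1+\frac{2(m+1)}x\Big),\qquad\gamma\ge\frac{(\mu-2)_+^3}{6x^2}.
\end{equation}

\begin{lemma}\label{lem:var}
Suppose that $x\to\infty$, $\Theta(x)\to\infty$, and $x/m$ converges in $[0,\infty]$.
Then there is $c>0$ such that, eventually, every admissible $F$ of degree $k\in\{m,m+1\}$ with $\mu_F(x)\le\mu+\Theta/4$ satisfies $s_F^2(x)\ge c\,\Theta$.
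\end{lemma}

\begin{proof}
If $x/m\to0$, then~\eqref{eq:mulow} and~\eqref{eq:muup} give $\mu_F(3x)\ge(3-o(1))\mu$.
If $x/m$ has a finite positive limit, then $\gamma/m$ is bounded below by~\eqref{eq:muup}.
In that case~\eqref{eq:mulow} gives $\mu_F(Ax)\ge m-\gamma/4$ for a large constant $A$.
In both cases $\mu_F(Ax)-\mu_F(x)\ge\Theta/3$ for some constant $A$.
By~\eqref{eq:pb}, this difference is at most $A^2s_F^2(x)$.

Now let $x/m\to\infty$.
Then $\mu\sim m$ and $\gamma\ge(1-o(1))m^3/(6x^2)$, while $\gamma_F:=k-\mu_F\ge\frac34\gamma-1$.
Choose $K$ with probability $e_K\binom{x+K}k/F(x)$, and put $y=K-(k-1)/2$.
Let $\rho$ run over $K-k+1,\dots,K$, so that $\sum\rho=ky$ and $\sum\rho^2\le k^3/12+ky^2$.
Put $\mathcal E=x^{-2}\,\E\sum\rho^2$.
Differentiating $\log F$ with respect to $\log x$, and discarding a variance term in the second derivative, we find
\[
\gamma_F=\E\sum\frac\rho{x+\rho}=\frac{k\,\E y}x-(1+o(1))\mathcal E,\qquad
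s_F^2\ge\E\sum\frac{x\rho}{(x+\rho)^2}=\gamma_F-(1+o(1))\mathcal E .
\]
For $y>0$, the symmetry of the $e_K$ shows that $-y$ has at most $e^{-ky/x}$ times the probability of $y$.
So $\E|y|\le\E y+2x/k$. Since $|y|\le k/2$, we obtain
\[
\frac{k\,\E y^2}{x^2}\le\frac k{2x}\Big(\frac{k\,\E y}x+2\Big)=o(\gamma_F+\mathcal E+1).
\]
Thus $\mathcal E\le(\frac12+o(1))\gamma+o(\gamma_F)$, and $s_F^2\ge(\frac14-o(1))\gamma$.
\end{proof}

\begin{proposition}\label{prop:mid}
If $v/L\to\infty$ and $m-v\to\infty$, then~\eqref{eq:goal} holds for some term.
\end{proposition}

\begin{proof}
Choose $x_0$ with $\mu(x_0)=v$.
By~\eqref{eq:muup}, it exists and tends to infinity.
We may assume that either always $x_0\le\sqrt m$, or always $x_0>\sqrt m$.
Put $x=x_0$ in the first case and $x=\lceil x_0\rceil$ in the second.
In the second case, $s^2\le2\mu=O(xL)$ gives $s=o(x)$, so that $\mu(x)-v=O(s^2/x)=o(s)$.
In both cases $\Theta\to\infty$.
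We may assume that $x/m$ converges.
Then Lemma~\ref{lem:var} with $F=U$, together with~\eqref{eq:pb}, shows that $s^2$ has the same order as $\Theta$.

From now on, $X$ is the variable attached to $P$ at $x$. We have
\[
\E e^{t(X-\mu)}=\frac{R(xe^t)}{R(x)}\cdot\frac{U(xe^t)}{U(x)}\,e^{-t\mu}.
\]
For $t=\tau/s$ with $\tau$ bounded, the part involving $U$ is $e^{\tau^2/2+o(1)}$ by~\eqref{eq:pb}.
In the first case, the ratio of the values of $R$ tends to $1$ by Proposition~\ref{prop:R}(b).
In the second case, Proposition~\ref{prop:R}(a) gives the same at those $\tau$ for which $xe^{\tau/s}$ is an integer.
These $\tau$ become dense, since $s=o(x)$, and convexity extends the convergence to all $\tau$.
Hence $(X-v)/s$ converges in law to a standard Gaussian.

By Theorem~\ref{thm:formula} and Proposition~\ref{prop:adm}, the law of $X$ is an average of the laws attached to admissible polynomials $Q$ of degree $m$.
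Take $t$ tending to a small positive constant, with $xe^t$ an integer.
Then $R(xe^t)/R(x)\le2$ by Proposition~\ref{prop:R}.
By Jensen's inequality and~\eqref{eq:pb}, the $Q$ with $\mu_Q>\mu+\Theta/4$ have total weight at most
\[
2\exp\big(-t\Theta/4+t^2e^{2t}\Theta\big).
\]
Lemma~\ref{lem:var} applies to all other $Q$.
So for some $c>0$, the function $\varphi(\theta)=\E e^{i\theta(X-v)}$ satisfies
\[
|\varphi(\theta)|\le e^{-cs^2\theta^2}+e^{-cs^2}\qquad(|\theta|\le\pi/2).
\]
As $X-v$ is even, Fourier inversion and dominated convergence give
\[
2\Pr(X=v)-\Pr(X=v-2)-\Pr(X=v+2)=\frac4\pi\int_{-\pi/2}^{\pi/2}\varphi(\theta)\sin^2\theta\,d\theta\sim\frac{4\sqrt{2\pi}}{\pi s^3}>0 .
\]
The inequality of arithmetic and geometric means now yields~\eqref{eq:goal}.
\end{proof}

\subsection{Connected and disconnected hypermaps}

The three ranges together give the main result.

\begin{theorem}[Log-concavity and unimodality]\label{thm:main}
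There is an absolute constant $m_0$ with the following property.
Let $\beta\vdash n$ satisfy $m=n-\ell(\beta)\ge m_0$, and let $1\le p\le n-1$.
Then the genus distribution of the connected hypermaps of face-type $[p,n-p]$ and edge-type $\beta$ satisfies
\[
\xi_g^2>\xi_{g-1}\xi_{g+1}\qquad(1\le g\le(m-3)/2).
\]
In particular, it is unimodal.
\end{theorem}

\begin{proof}
Suppose that there is a sequence of counterexamples with $m\to\infty$, and put $v=m-2g$.
Deleting the parts $1$ of $\beta$ does not change $m$.
By Corollary~\ref{cor:fixed}, each $P_{p,\beta}$ is thus a positive multiple of a mixture.
Along a subsequence, either $m-v$ is constant, or $v=O(L)$, or both $m-v$ and $v/L$ tend to infinity.
This contradicts Proposition~\ref{prop:low}, \ref{prop:top} or~\ref{prop:mid}, respectively.
\end{proof}

Finally, we show that the theorem fails without connectedness.

\begin{theorem}\label{thm:counter}
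Fix $\alpha\in\mathcal C_{[k^2]}$, and let $N_j$ be the number of all $\omega\in\mathcal C_{[k^2]}$ with $\kappa(\alpha\omega)=2k-2j$.
For every sufficiently large $k$, there is a $j$ with $N_j^2<N_{j-1}N_{j+1}$.
\end{theorem}

\begin{proof}
Write $(x)_k$ for the falling factorial. By Theorem~\ref{thm:formula},
\begin{align*}
2k^2\sum_jN_jx^{2k-2j}={}&\frac{2\{(x+k)_{k+1}-(x)_{k+1}\}^2}{(k+1)^2}\\
&+\sum_{i=1}^k(x+k-i)_k\big\{(x+2k-i)_k-2(x+k-i)_k+(x-i)_k\big\}.
\end{align*}
After expanding, each term is a multiple of a product of factors $x+\rho$ with $\sum\rho^2=O(k^3)$.
The elementary symmetric function of degree $l$ of the $\rho$ differs from $(\sum\rho)^l/l!$ by at most $\binom l2(\sum\rho^2)(\sum|\rho|)^{l-2}/l!$.

In the first line, $\sum|\rho|=k^2+k$, and $\sum\rho$ is $\pm(k^2+k)$ for the two squares and $0$ for the cross term.
In the second line, the two outer products have $\sum|\rho|\le2k^2+k$.
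As $i$ varies, their sums $\sum\rho$ run over $\pm k,\pm3k,\dots,\pm(2k-1)k$.
The middle product has $\sum|\rho|\le k^2+k$, so it is negligible when $j\to\infty$.
Hence, for $j\to\infty$ with $j=O(\log k)$,
\[
N_j\sim\frac{k^{4j}}{(2j+1)!}\Big(\frac1{j+1}+\frac{4^j}k\Big).
\]
Let $j$ be the least integer with $\lambda:=4^j(j+1)/k\ge1$. Then $\lambda\le8$, and
\[
\frac{N_{j-1}N_{j+1}}{N_j^2}\sim\frac{(1+\lambda/4)(1+4\lambda)}{(1+\lambda)^2}\ge\frac{11}9 .\qedhere
\]
\end{proof}

\end{document}
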